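\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal{BK}}
\newcommand{\q}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}

\begin{document}
\title{Cactus relations and triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chmutov, Glick, and Pylyavskyy have shown that the Berenstein-Kirillov group is a quotient of the cactus group. We give a short proof that uses only Gaussian elimination and the Desnanot-Jacobi identity. The cactus group acts on triangular matrices by reflecting diagonal blocks, and suitable minors of the matrix transform by Bender-Knuth moves. The argument covers the piecewise-linear and birational moves as well. We also shorten the derivation of the Bender-Knuth presentation of the cactus group.
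\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Cactus groups}

Henriques and Kamnitzer \cite{HK} use the name \emph{cactus group} for the group $\C_n$ with one generator $\q_I$ for each interval $I=[i,j]$, $1\le i<j\le n$, and with relations
\begin{enumerate}
\item[(C1)] $\q_I^2=1$,
\item[(C2)] $\q_I\q_J=\q_J\q_I$ if $I\cap J=\emptyset$,
\item[(C3)] $\q_I\q_J\q_I=\q_{J^*}$ if $J\subseteq I$.
\end{enumerate}
Here $J^*$ is the image of $J$ under the reflection $x\mapsto i+j-x$ of $I=[i,j]$.

\subsection{The Berenstein-Kirillov group}

The \emph{Bender-Knuth moves} $t_1,t_2,\dotsc$, recalled in Section \ref{sec:tableaux}, are involutions of the set of all semistandard Young tableaux of straight shape. The group of permutations generated by $t_1,\dotsc,t_{n-1}$ is the \emph{Berenstein-Kirillov group} $\B_n$, first studied in \cite{BK}. We compose maps from right to left and put
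\begin{equation}\label{eq:words}
p_i=t_it_{i-1}\dotsm t_1,\qquad q_i=p_1p_2\dotsm p_i,\qquad q_{[i,j]}=q_{j-1}q_{j-i}q_{j-1}.
\end{equation}

\subsection{A theorem of Chmutov, Glick, and Pylyavskyy}

The two groups are related as follows.

\begin{thm}[{\cite[Theorem 1.4]{CGP}}]\label{thm:main}
There is a surjective homomorphism $\C_n\to\B_n$ that sends $\q_{[i,j]}$ to $q_{[i,j]}$.
\end{thm}

The proof in \cite{CGP} develops semistandard growth diagrams. It relies on the confluence of jeu-de-taquin and on several theorems about crystal operators. Halacheva \cite[Section 3]{H} deduces the result quickly from two others: the cactus group acts on normal crystals \cite[Theorem 5.19]{HKRW}, and the $q_i$ agree with the partial Sch\"utzenberger involutions of the crystal of tableaux. There is also a concurrent preprint of Berenstein and Kirillov \cite{BK2}. We know it only through the accounts in \cite{CH+,FPR}, which describe its approach as group-theoretic.

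\subsection{The main results}

Our goal is to prove Theorem \ref{thm:main} directly from the definition of the $t_i$. No jeu-de-taquin, insertion, crystals, or properties of evacuation are used. The only results we quote are two classical facts about determinants, stated in Section \ref{sec:minors}.

The idea is to replace a tableau by a generic upper triangular matrix $M$. Given an interval $I$, there is exactly one way to reflect the diagonal block $M_I$ in its antidiagonal by multiplying $M$ on both sides by lower unitriangular matrices supported on that block. Call the result $\sigma_I(M)$. Uniqueness forces the cactus relations among the $\sigma_I$, and a single determinant identity connects these maps to the birational lifts $\tilde t_i$ of the Bender-Knuth moves. Write $\tilde p_i$, $\tilde q_i$, $\tilde q_{[i,j]}$ for the words \eqref{eq:words} in the $\tilde t_i$.

\begin{thm}\label{thm:birational}
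The maps $\sigma_I$ satisfy \textup{(C1)--(C3)}, and a birational change of coordinates turns each $\sigma_I$ into $\tilde q_I$. In particular, the $\tilde q_I$ satisfy \textup{(C1)--(C3)}.
\end{thm}

Theorem \ref{thm:main} is obtained from this by taking a limit. Both proofs are complete by the end of Section \ref{sec:condensation}.

In Section \ref{sec:presentation} we give a short proof of the other results of \cite{CGP} on relations. Let $G_1$ be the abstract group with generators $t_1,\dotsc,t_{n-1}$ and relations $t_i^2=1$ and $t_it_j=t_jt_i$ for $|i-j|>1$. Let $G_2$ be the group with generators $\q_I$ and relations (C1) and (C3) only. Abbreviate $\q_i=\q_{[1,i+1]}$ and $\q_0=\q_{-1}=1$.

\begin{thm}[{\cite[Theorems 1.6--1.8]{CGP}}]\label{thm:presentation}
The assignments
\[
\q_{[i,j]}\mapsto q_{[i,j]}\qquad\text{and}\qquad t_i\mapsto \q_{i-1}\q_i\q_{i-1}\q_{i-2}
\]
define mutually inverse isomorphisms between $G_2$ and $G_1$. Under them, imposing \textup{(C2)} is equivalent to imposing
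\begin{equation}\label{eq:new}
(t_iq_{[j,k]})^2=1\qquad\text{for } i+1<j<k.
\end{equation}
Consequently, the relations \eqref{eq:new} hold in $\B_n$.
\end{thm}

\begin{rmk}
Several of our ingredients are known. The piecewise-linear formula for $t_i$ is from \cite{BK}. Henriques and Kamnitzer \cite[Section 7]{HK2} interpret it as the octahedron recurrence, and Dodgson condensation has been applied to RSK and to toggles in \cite{DK,JL}. The minors we use as coordinates appear in the matrix approach of Noumi and Yamada \cite{NY}. Reflection of a whole matrix is the known geometric form of the Sch\"utzenberger involution, see \cite{NY,Ch,F}. Two-sided multiplication by unipotent matrices is the mechanism behind the geometric crystals of Berenstein and Kazhdan \cite{BKaz}, and for $|I|=2$ the $\sigma_I$ give their Weyl group action. What we add is the definition of $\sigma_I$ for all intervals and the resulting proof of the cactus relations. It can be viewed as a matrix counterpart of \cite[Theorem 5.19]{HKRW}, with double cosets in place of components of crystals.
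\end{rmk}

\section{Background}

\subsection{Semistandard tableaux}\label{sec:tableaux}

In a semistandard tableau $T$, rows weakly increase and columns strictly increase. Fix $b\ge1$. An entry $b$ is \emph{free} if it has no $b+1$ directly below it, and an entry $b+1$ is \emph{free} if it has no $b$ directly above it. In each row the free entries form a block of $k$ copies of $b$ followed by $l$ copies of $b+1$. The move $t_b$ interchanges $k$ and $l$ in every row.

For $1\le s\le b\le n$, let $x^b_s=x^b_s(T)$ count the entries at most $b$ in the top $s$ rows of $T$. These numbers determine the positions of the entries $1,\dotsc,n$. By convention $x^b_0=0$ and $x^b_{b+1}=-\infty$ for $b\ge0$.

\begin{lem}\label{lem:PL}
For $1\le b<n$, the move $t_b$ replaces each $x^b_s$ by
\begin{equation}\label{eq:PL}
\max\bigl(x^{b-1}_s+x^{b+1}_s,\ x^{b-1}_{s-1}+x^{b+1}_{s+1}\bigr)-x^b_s
\end{equation}
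and fixes $x^c_s$ for $c\ne b$.
\end{lem}

\begin{proof}
Let $\lambda\subseteq\mu\subseteq\nu$ be the shapes formed by the entries at most $b-1$, $b$, and $b+1$. Only $\mu$ changes, say to $\mu'$. With $\lambda_0=\infty$, the free entries of row $r$ occupy the columns after $\max(\lambda_r,\nu_{r+1})$ and up to $\min(\lambda_{r-1},\nu_r)$. Therefore
\[
\mu_r+\mu'_r=\max(\lambda_r,\nu_{r+1})+\min(\lambda_{r-1},\nu_r).
\]
Sum over $r\le s$, pairing the maximum in row $r$ with the minimum in row $r+1$. The total is
\[
(\lambda_1+\dots+\lambda_{s-1})+(\nu_1+\dots+\nu_s)+\max(\lambda_s,\nu_{s+1}),
\]
which is the maximum in \eqref{eq:PL}. For $s=b$ we have $\lambda_s=0$, so the second option is attained, in agreement with our convention.
\end{proof}

\subsection{Birational Bender-Knuth moves}

A \emph{pattern} is a real array $y=(y^b_s)_{1\le s\le b\le n}$, with the conventions $y^b_0=1$ and $y^b_{b+1}=0$ for $b\ge 0$. For $1\le b<n$, let $\tilde t_b$ be the birational involution that replaces each $y^b_s$ by
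\begin{equation}\label{eq:bir}
\frac{y^{b-1}_s\,y^{b+1}_s+y^{b-1}_{s-1}\,y^{b+1}_{s+1}}{y^b_s}
\end{equation}
and fixes $y^c_s$ for $c\ne b$. In the coordinates $y^b_s/y^b_{s-1}$ this is the usual birational toggle of row $b$ of a Gelfand-Tsetlin pattern. The next lemma is the standard tropicalization argument.

\begin{lem}\label{lem:trop}
Every relation among the $\tilde t_b$ also holds among the $t_b$ in $\B_n$.
\end{lem}

\begin{proof}
Each $\tilde t_b$ is defined on positive patterns and preserves positivity. Say that a family $y(z)$ of positive patterns \emph{represents} $T$ if $\log_z y^b_s(z)\to x^b_s(T)$ as $z\to\infty$, for all $1\le s\le b\le n$. For instance, $y^b_s(z)=z^{x^b_s(T)}$ does. Since $\log_z(f+g)$ is within $\log_z2$ of $\max(\log_zf,\log_zg)$, comparison of \eqref{eq:PL} with \eqref{eq:bir} shows that $\tilde t_by(z)$ then represents $t_bT$. So if a word in the $\tilde t_b$ is the identity, the same word in the $t_b$ fixes every $x^b_s(T)$. It does not move entries larger than $n$, hence it fixes $T$.
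\end{proof}

\subsection{Corner minors}\label{sec:minors}

We need the following two facts, see \cite[Section 3.5]{HJ} and \cite{Br} respectively.
\begin{itemize}
\item \emph{Gaussian elimination.} A square matrix with nonzero leading principal minors is, in exactly one way, the product of a lower unitriangular, a diagonal, and an upper unitriangular matrix. The factors depend rationally on the matrix.
\item \emph{The Desnanot-Jacobi identity.} Let $X$ be a square matrix of size $s+1\ge2$. Let $X_{NW},X_{NE},X_{SW},X_{SE}$ be its four $s\times s$ corners and $X_\circ$ its central submatrix of size $s-1$. Then
\begin{equation}\label{eq:DJ}
\det X_{NW}\det X_{SE}=\det X_{SW}\det X_{NE}+\det X_\circ\det X .
\end{equation}
\end{itemize}

Let $A$ be an $m\times m$ matrix. Its \emph{corner minor} $\Delta_s(A)$ is the determinant of its top right $s\times s$ corner, and we set $\Delta_0(A)=1$ and $\Delta_{m+1}(A)=0$. Call $A$ \emph{regular} if $\Delta_1(A),\dotsc,\Delta_m(A)$ are nonzero. A generic upper triangular matrix is regular, because the corner in question can be made an identity matrix.

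Let $A^\dagger$ be the reflection of $A$ in its antidiagonal, that is, the transpose of $A$ with the order of both rows and columns reversed. Then $(AB)^\dagger=B^\dagger A^\dagger$. Reflection preserves determinants, upper triangularity, and the group $L$ of lower unitriangular matrices.

\begin{lem}\label{lem:gauss}\
\begin{enumerate}
\item For $u,v\in L$ we have $\Delta_s(uAv)=\Delta_s(A)=\Delta_s(A^\dagger)$.
\item If $A$ is regular, then the map $(u,v)\mapsto uAv$ is injective on $L\times L$. Moreover $A^\dagger=uAv$ for some $u,v\in L$, which depend rationally on $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The top right corner of $uAv$ is that of $A$ multiplied on both sides by unitriangular matrices. The top right corner of $A^\dagger$ is the reflection of that of $A$.

(2) Apply Gaussian elimination to $A$ with its columns reversed. This gives a unique factorization $A=\ell Dr$ with $\ell,r\in L$ and $D$ antidiagonal. The corresponding factorization of the regular matrix $uAv$ is $(u\ell)D(rv)$, which determines $u$ and $v$. Since $D^\dagger=D$, we have
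\[
A^\dagger=r^\dagger D\ell^\dagger=(r^\dagger\ell^{-1})\,A\,(r^{-1}\ell^\dagger).\qedhere
\]
\end{proof}

\section{Cactus group action on triangular matrices}\label{sec:action}

\subsection{Definition of the block reflections}

Let $M$ be an upper triangular $n\times n$ matrix. For an interval $I\subseteq[1,n]$, write $M_I$ for the diagonal block with rows and columns in $I$. Write $L_I$ for the group of lower unitriangular $n\times n$ matrices that agree with the identity outside this block. For $u,v\in L_I$ and any interval $K$,
\begin{equation}\label{eq:blocks}
(uMv)_K=\begin{cases}u_KM_Kv_K&\text{if }K\supseteq I,\\ M_K&\text{if }K\cap I=\emptyset.\end{cases}
\end{equation}

Suppose $M_I$ is regular. By Lemma \ref{lem:gauss} and \eqref{eq:blocks},
\begin{equation}\label{eq:unique}
\text{\emph{a matrix in $L_IML_I$ is determined by its $I$-block,}}
\end{equation}
and $(M_I)^\dagger$ occurs as such a block. Define $\sigma_I(M)$ to be the matrix $uMv$, with $u,v\in L_I$, whose $I$-block is $(M_I)^\dagger$. The factors $u$ and $v$ are rational functions of $M_I$ alone. In block form,
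\[
\sigma_I\colon
\begin{pmatrix}P&X&Z\\0&M_I&Y\\0&0&Q\end{pmatrix}
\longmapsto
\begin{pmatrix}P&Xv_I&Z\\0&(M_I)^\dagger&u_IY\\0&0&Q\end{pmatrix},
\]
so $\sigma_I(M)$ is again upper triangular.

\begin{ex}\label{ex:two}
For $|I|=2$, the reflection of the block is carried out by
\[
\begin{pmatrix}1&0\\ \gamma&1\end{pmatrix}
\begin{pmatrix}\alpha&\beta\\0&\delta\end{pmatrix}
\begin{pmatrix}1&0\\ -\gamma&1\end{pmatrix}
=\begin{pmatrix}\delta&\beta\\0&\alpha\end{pmatrix},
\qquad \gamma=\frac{\alpha-\delta}{\beta}.
\]
\end{ex}

\subsection{Relations among the block reflections}

\begin{prop}\label{prop:cactus}
The $\sigma_I$ are birational maps of the space of upper triangular matrices, and they satisfy \textup{(C1)--(C3)}.
\end{prop}

\begin{proof}
(C1) If $M_I$ is regular, then so is $(M_I)^\dagger$. The matrix $\sigma_I^2(M)$ lies in $L_IML_I$ and has $I$-block $M_I$, so it equals $M$ by \eqref{eq:unique}. Thus $\sigma_I$ is an involution of a Zariski dense open set. In particular it is birational, and any composition of such maps is defined for generic $M$.

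(C2) Let $I\cap J=\emptyset$, and write $\sigma_I(M)=uMv$ and $\sigma_J(M)=u'Mv'$. By \eqref{eq:blocks}, $\sigma_I$ does not change $M_J$ and $\sigma_J$ does not change $M_I$. Hence $\sigma_I\sigma_J(M)=uu'Mv'v$ and $\sigma_J\sigma_I(M)=u'uMvv'$. These agree because $L_I$ and $L_J$ commute.

(C3) Let $J\subseteq I$. Both $\sigma_I\sigma_J\sigma_I(M)$ and $\sigma_{J^*}(M)$ lie in $L_IML_I$, so by \eqref{eq:unique} it is enough to compare their $I$-blocks. By \eqref{eq:blocks}, these are obtained by applying the same operations to $M_I$. We may therefore assume $I=[1,n]$, in which case $\sigma_I(M)=M^\dagger$. Write $N=\sigma_J(M^\dagger)=uM^\dagger v$ with $u,v\in L_J$. Reflection interchanges the diagonal blocks $J$ and $J^*$, so
\[
N^\dagger=v^\dagger Mu^\dagger\in L_{J^*}ML_{J^*}
\]
and
\[
(N^\dagger)_{J^*}=(N_J)^\dagger=(M^\dagger)_J=(M_{J^*})^\dagger.
\]
These are the two conditions that define $\sigma_{J^*}(M)$.
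\end{proof}

\section{Bender-Knuth moves via minors}\label{sec:condensation}

\subsection{Flags of intervals}

A \emph{flag} is a chain of intervals $\emptyset=I_0\subset I_1\subset\dots\subset I_n=[1,n]$ with $|I_b|=b$. The \emph{pattern of $M$ along the flag} is $y^b_s=\Delta_s(M_{I_b})$. Let $\Phi(M)$ be the pattern along the flag $I_b=[1,b]$.

The map $\Phi$ is birational. Indeed, the bottom right entry of the minor $y^b_s=\Delta_s(M_{[1,b]})$ is the $(s,b)$ entry of $M$, and its cofactor is $y^{b-1}_{s-1}$. So if all $y^b_s$ are nonzero, we can solve uniquely and rationally for the entries of $M$, in order of increasing $s+b$.

\begin{lem}\label{lem:flip}
Let $M$ be generic, and consider a flag with
\[
I_{b-1}=[a+1,c-1],\qquad I_b=[a,c-1],\qquad I_{b+1}=[a,c].
\]
Applying $\tilde t_b$ to the pattern of $M$ along this flag has the effect of replacing $I_b$ by $[a+1,c]$.
\end{lem}

\begin{proof}
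For $1\le s\le b$, let $X$ be the top right corner of $M_{[a,c]}$ of size $s+1$. Then \eqref{eq:DJ} reads, term by term,
\[
y^b_s\cdot\Delta_s(M_{[a+1,c]})=y^{b-1}_s\,y^{b+1}_s+y^{b-1}_{s-1}\,y^{b+1}_{s+1}.
\]
This includes the case $s=b$, where the first column of $X_{SW}$ vanishes and $y^{b-1}_b=0$. Now compare with \eqref{eq:bir}.
\end{proof}

\begin{prop}\label{prop:evac}
For $2\le k\le n$ we have $\tilde q_{k-1}\circ\Phi=\Phi\circ\sigma_{[1,k]}$.
\end{prop}

\begin{proof}
Suppose a flag begins with $[a,a]\subset[a,a+1]\subset\dots\subset[a,k]$. Lemma \ref{lem:flip} applies to $\tilde t_1,\tilde t_2,\dotsc,\tilde t_{k-a}$ in turn, and shows that $\tilde p_{k-a}$ changes this beginning to
\[
[a+1,a+1]\subset\dots\subset[a+1,k]\subset[a,k].
\]
Use this for $a=1,2,\dotsc,k-1$. We find that $\tilde q_{k-1}\Phi(M)$ is the pattern of $M$ along the flag with $I_b=[k-b+1,k]$ for $b\le k$ and $I_b=[1,b]$ for $b\ge k$.

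Now let $N=\sigma_{[1,k]}(M)$. For $b\le k$ we have $N_{[1,b]}=(M_{I_b})^\dagger$. For $b\ge k$, \eqref{eq:blocks} shows that $N_{[1,b]}$ is $M_{I_b}$ multiplied on both sides by lower unitriangular matrices. In either case $\Delta_s(N_{[1,b]})=\Delta_s(M_{I_b})$ by Lemma \ref{lem:gauss}(1). So $\Phi(N)$ is the same pattern.
\end{proof}

\begin{ex}
Take $n=k=3$ and
\[
M=\begin{pmatrix}a&b&c\\0&d&e\\0&0&f\end{pmatrix},\qquad
\sigma_{[1,3]}(M)=\begin{pmatrix}f&e&c\\0&d&b\\0&0&a\end{pmatrix}.
\]
The rows of $\Phi(M)$ are $(a)$, $(b,ad)$, and $(c,be-cd,adf)$. The move $\tilde t_1$ changes the first row to $(d)$. Then $\tilde t_2$ changes the second row to
\[
\left(\frac{dc+(be-cd)}{b},\ \frac{d\cdot adf}{ad}\right)=(e,df),
\]
and $\tilde t_1$ changes the first row to $(f)$. The result is $\Phi(\sigma_{[1,3]}(M))$.
\end{ex}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:birational}]
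The $\sigma_I$ satisfy (C1)--(C3) by Proposition \ref{prop:cactus}. In particular $\sigma_{[i,j]}=\sigma_{[1,j]}\sigma_{[1,j-i+1]}\sigma_{[1,j]}$. Proposition \ref{prop:evac} now gives
\[
\Phi\,\sigma_{[i,j]}\,\Phi^{-1}=\tilde q_{j-1}\tilde q_{j-i}\tilde q_{j-1}=\tilde q_{[i,j]}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:birational} and Lemma \ref{lem:trop}, the $q_{[i,j]}$ satisfy (C1)--(C3), so the homomorphism exists. The same two results and Proposition \ref{prop:evac} give $q_{[1,i+1]}=q_i$. Thus the image contains each $q_i=q_{i-1}t_ip_{i-1}$, and by induction it contains each $t_i$.
\end{proof}

\begin{rmk}
The limit in Lemma \ref{lem:trop} makes sense for an arbitrary real array $(x^b_s)$. So the piecewise-linear moves \eqref{eq:PL} satisfy the cactus relations too.
\end{rmk}

\begin{rmk}
The matrices also explain the relation $(t_1t_2)^6=1$ of \cite{BK}. By Example \ref{ex:two}, $\sigma_{[i,i+1]}$ conjugates $M$ by an element of $L$ and swaps two diagonal entries. Hence $(\sigma_{[2,3]}\sigma_{[1,2]})^3(M)=uMu^{-1}$, with $u\in L$, is upper triangular with the same diagonal as $M$. For generic $M$ the diagonal entries are distinct, and for both matrices the first $k$ coordinate vectors span the sum of the first $k$ eigenspaces. So $u$ preserves these spans, which forces $u=1$. It remains to note that $q_{[2,3]}q_{[1,2]}=(t_1t_2)^2$.
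\end{rmk}

\section{The Bender-Knuth presentation of the cactus group}\label{sec:presentation}

We prove Theorem \ref{thm:presentation} in five steps, none of which is needed for Theorem \ref{thm:main}. The arguments apply without change when there are infinitely many generators. Put $p_0=q_0=q_{-1}=1$ in $G_1$, and put $\ft_k=\q_{k-1}\q_k\q_{k-1}\q_{k-2}$ in $G_2$.

\begin{proof}[Proof that \textup{(C1)} holds in $G_1$]
We show $q_i^2=1$ by induction on $i\ge1$. The hypothesis gives $q_{i-1}=q_{i-1}^{-1}=p_{i-1}^{-1}q_{i-2}$, so
\[
q_i=q_{i-1}t_ip_{i-1}=p_{i-1}^{-1}(q_{i-2}t_i)p_{i-1}.
\]
The elements $q_{i-2}$ and $t_i$ commute and square to $1$, so $q_i^2=1$. It follows that $q_{[i,j]}^2=1$ and $q_{[1,j]}=q_{j-1}$.
\end{proof}

\begin{proof}[Proof that \textup{(C3)} holds in $G_1$]
First let $I=[1,k]$ and $J=[i,j]$. With $m=j-i$, $a=i-1$, and $b=k-j$, the relation says that $q_m$ commutes with $g=q_{m+a}q_{m+a+b}q_{m+b}$. Write $p_{m+a+s}=r_sp_{m+s}$, where $r_s=t_{m+a+s}\dotsm t_{m+s+1}$. Since $r_s$ commutes with $p_{m+1},\dotsc,p_{m+s-1}$,
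\[
q_{m+a}q_{m+a+b}=p_{m+a+1}\dotsm p_{m+a+b}
=r_1\dotsm r_b\;q_mq_{m+b}.
\]
Thus $g=r_1\dotsm r_b\,q_m$. The $r_s$ involve only generators of index at least $m+2$, so $g$ commutes with $q_m$.

For general $I=[i,j]$ we have $q_I=q_{[1,j]}q_{[1,j-i+1]}q_{[1,j]}$. Applying the case just proved three times, we see that conjugation by $q_I$ moves subintervals of $I$ by
\[
x\mapsto j+1-x\mapsto x-i+1\mapsto i+j-x.\qedhere
\]
\end{proof}

\begin{proof}[Proof that the $\ft_k$ satisfy the relations of $G_1$]
By (C3), conjugation by $\ft_k$ moves subintervals of $[1,k-1]$ by
\[
x\mapsto k-x\mapsto x+1\mapsto k+1-x\mapsto x.
\]
So $\ft_k$ commutes with $\q_i$, and therefore with $\ft_i$, for all $i\le k-2$. Also $\ft_k^2=(\ft_k\q_{k-2})^2=(\q_{k-1}\q_k\q_{k-1})^2=1$.
\end{proof}

\begin{proof}[Proof that the two maps are inverse]
In $G_1$ we have $p_k=q_{k-1}q_k$, so
\begin{equation}\label{eq:tk}
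t_k=p_kp_{k-1}^{-1}=q_{k-1}q_kq_{k-1}q_{k-2}.
\end{equation}
This is the image of $\ft_k$. In $G_2$ we have $\ft_k=(\q_{k-1}\q_k)(\q_{k-2}\q_{k-1})^{-1}$. The products in \eqref{eq:words} therefore telescope: $p_k$ maps to $\q_{k-1}\q_k$ and $q_k$ maps to $\q_k$. Hence $q_{[i,j]}$ maps to $\q_{j-1}\q_{j-i}\q_{j-1}=\q_{[i,j]}$.
\end{proof}

\begin{proof}[Proof that \textup{(C2)} is equivalent to \eqref{eq:new}]
By \eqref{eq:words} and \eqref{eq:tk}, the elements $t_1,\dotsc,t_{j-2}$ generate the same subgroup as the $q_K$ with $K\subseteq[1,j-1]$. Each of the two families of relations says exactly that $q_{[j,k]}$ centralizes this subgroup, for all $j<k$. Finally, (C2) holds in $\B_n$ by Theorem \ref{thm:main}, and so \eqref{eq:new} holds there as well.
\end{proof}

\end{document}
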